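\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Coloc}{Coloc}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\pf}{\textit{Proof:} }
\newcommand{\fin}{\hfill $\Box$ \medskip}
\newcommand{\head}[1]{\begin{center}\textit{#1}\end{center}}

\title{A Galois interpretation of homotopy theory\\ without local contractibility}
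\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To\"en proved that the loop space of a $CW$ complex is the space of endomorphisms of the fibre functor on its locally constant stacks. On a $CW$ complex, locally constant stacks and locally constant costacks are equivalent. We prove that in terms of costacks the theorem holds for every completely metrizable space, and every continuous open image of one, with no local hypothesis. The main step is that the singular complex is the terminal costack on such a space. A variant holds for all metrizable spaces. We also prove that every $\infty$-topos has a locally contractible coreflection, whose shape gives the correct statement in general.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $(X,x)$ be a pointed $CW$ complex, $\Loc(X)$ the $\infty$-category of locally constant stacks on $X$, and $\omega_x$ the stalk functor. The main theorem of \cite{to} is an equivalence of monoids
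$$\Omega_xX\simeq \End(\omega_x).$$
It has since been extended to all locally weakly contractible spaces \cite{ha,hpt}. It does not extend to compact metric spaces: one of these has a non-trivial fundamental group and the same $\Loc(X)$ as a point (see Prop.~\ref{ex}). The aim of this work is to show that the obstruction disappears when stacks are replaced by their duals.

Let $\Coloc(X)$ be the $\infty$-category of \textit{locally constant costacks} on $X$, and $\omega^x$ the costalk functor (see Def.~\ref{dcost}). If $X$ is locally weakly contractible, the pair $(\Coloc(X),\omega^x)$ is equivalent to $(\Loc(X),\omega_x)$ (see Prop.~\ref{compare}). Our main result (see Thm.~\ref{main}) contains To\"en's theorem and gives a natural equivalence
$$\Omega_xX\simeq\End(\omega^x)$$
for \textit{every completely metrizable space}. Here $\Omega_xX$ is the ordinary weak homotopy type of continuous loops. Thus all the homotopy groups of the Hawaiian earring, of the Menger compacta, or of any closed subset of a Banach space have a Galois description.

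\head{The range of the formula}

Say that a space is \textit{of complete type} if it is the image of a completely metrizable space under a continuous open surjection. No separation axiom is imposed. For instance, the quotient of a complete metric space by any group of homeomorphisms is of complete type. We prove the formula for these spaces, and for arbitrary products of them and of locally weakly contractible spaces.

One would like to have it for all topological spaces, but this is false. We give a first countable compact Hausdorff counterexample and a separable metrizable one. Two statements survive. First, the formula holds for \textit{every metrizable space} if one works with tight costacks, those generated by costacks with compact support. Second, for \textit{every pointed $\infty$-topos} $(\X,x)$ one has $\End(\omega^x)\simeq\Omega_x\Pi(\X)$, where $\Pi(\X)$ is the global value of the terminal costack.

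These results can be restated with stacks. We show that every $\infty$-topos $\X$ receives a universal morphism from a locally contractible $\infty$-topos $\widehat\X$, which has the same points and has shape $\Pi(\X)$ (see Thm.~\ref{core}). On a $CW$ complex this operation changes nothing. For every space $X$ of complete type it yields the full monodromy equivalence
$$\Loc(\widehat X)\simeq\Fun(\Sing X,\Sp).$$

\head{Outline of the proof}

In \cite{to} the fibre functor is corepresented by the path fibration, and one concludes by the Yoneda lemma. On a general space the path fibration is not locally trivial. We show that it is not needed: the morphisms between \textit{constant} objects already determine the endomorphisms of the fibre functor. This reduces the problem to the computation of the terminal costack.

That computation is Theorem~\ref{terminal}. We present a costack $F$ by a $CW$ complex whose cells are labelled by open subsets of $X$. The costack condition allows us to deform the complex into itself so that the labels shrink. By completeness, an infinite sequence of such deformations converges to a continuous map to $X$. The same deformation contracts the space of all morphisms from $F$ to the singular costack.

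\head{Organisation of the paper}

Section 1 contains definitions and formal lemmas. Section 2 classifies locally constant costacks, computes the terminal costack, and constructs $\widehat\X$. Section 3 deduces the reconstruction theorem and gives the counterexamples.

\head{Relations with other work}

The strongest earlier forms of To\"en's theorem are those of Lurie \cite[Appendix A]{ha}, for locally contractible $\infty$-topoi, and of Haine, Porta and Teyssier \cite{hpt}, for locally weakly contractible spaces. Both cases are contained in Theorem~\ref{main}. Hoyois \cite{ho} treats locally $(n-1)$-connected $n$-topoi, and finite coefficients on any $\infty$-topos. His results concern the shape, a pro-object which in general differs from the weak homotopy type (see also \cite{le}). Land and Volpe \cite{lv} compare the two under a local null-homotopy hypothesis.

The closest precursor of Theorem~\ref{terminal} is due to Pirashvili \cite{pi}. He shows that the fundamental groupoid is the terminal costack of groupoids on a space with enough simply connected open sets, and suggests the terminal costack as a definition for more pathological spaces. Our theorem says that on spaces of complete type this definition gives the classical invariant, in all degrees. Cosheaves with values in pro-objects lead instead to shape theory \cite{pr}.

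Cosheaves of sets, or Lawvere distributions, are studied in \cite{fu1,bf} and \cite[Appendix B]{wo}, where the relation with Fox's complete spreads and the usefulness of complete metrics already appear. Our $\widehat\X$ is the higher analogue of Funk's locally connected coclosure \cite{fu2}, and its construction follows \cite{bf}. Successive approximation along locally finite covers is borrowed from the proofs of Michael's selection theorems \cite{mi}.

\head{Notations and conventions}

We use the language of \cite{htt}, and $\Sp$ is the $\infty$-category of homotopy types. Limits, colimits and monoids are meant in the homotopical sense, so our $\End$ is the $\mathbb{R}End$ of \cite{to}. Spaces of natural transformations are formed in a larger universe when necessary. We write $P(\C)$ for presheaves and $y$ for the Yoneda embedding. The terminal object of an $\infty$-topos is $1$, and its constant object functor is $\pi^*$.

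For a space $X$, $O(X)$ is the poset of open subsets, and a \textit{sieve} is a downward closed subset of $O(X)$. As in \cite{to}, $\St(X)$ is obtained from $P(O(X))$ by inverting the stalkwise equivalences. It is the $\infty$-topos of hypercomplete sheaves. A construction on $\infty$-topoi is applied to $X$ by applying it to $\St(X)$. A space is \textit{locally weakly contractible} if it has a basis of weakly contractible open sets.

\section{Preliminaries}

\subsection{Stacks and $\infty$-topoi}

By \textit{descent} we mean that in an $\infty$-topos colimits are universal, and a cartesian transformation of diagrams remains cartesian when the colimits are adjoined \cite[6.1.3.9]{htt}. In particular $\X_{/\pi^*K}\simeq\Fun(K,\X)$ for $K\in\Sp$. We also use repeatedly that an adjunction $L\dashv R$ gives, for functors $G$ and $H$ with a common target,
\begin{equation}\label{adj}
\Map(H,G\circ L)\simeq\Map(H\circ R,G).
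\end{equation}

An $\infty$-topos is \textit{locally contractible} if $\pi^*$ has a left adjoint $\pi_!$. Its \textit{shape} is then $\pi_!1$. We quote three results.

\begin{thm}[{\cite[A.1.8, A.1.11, A.1.15]{ha}}]\label{lurie}
Let $\X$ be locally contractible with shape $B$. The functor $\X\to\Sp_{/B}$ induced by $\pi_!$ has the right adjoint $\psi^*(Y)=\pi^*Y\times_{\pi^*B}1$, which is fully faithful with image $\Loc(\X)$.
\end{thm}

\begin{thm}[{\cite[\S0]{hpt}}]\label{hpt}
Let $Y$ be locally weakly contractible. A stack on $Y$ is locally constant if and only if it inverts all inclusions of weakly contractible open sets. If moreover $Y$ is weakly contractible, then $\Loc(X)\to\Loc(X\times Y)$ is an equivalence for every space $X$.
\end{thm}

\begin{thm}[{\cite[4.3.3]{abfj}}]\label{abfj}
Let $\Sigma$ be a set of morphisms of $P(\E)$, closed under taking diagonals. The objects local for all base changes of members of $\Sigma$ form an accessible left exact localization. It is universal among left exact colimit preserving functors to $\infty$-topoi which invert $\Sigma$.
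\end{thm}

The next criterion is known (see \cite{al}); we recall the argument.

\begin{lem}\label{lex}
A colimit preserving functor $H$ from $P(\E)$ to an $\infty$-topos is left exact if it preserves $1$ and the pullbacks of cospans of representables.
\end{lem}

\pf By universality of colimits, $H$ preserves all pullbacks over a representable. Given $A\to B$, write $B$ as the colimit of all the representables $B_i$ over it, and put $A_i=A\times_BB_i$. The transformation $H(A_i)\to H(B_i)$ is cartesian, so $H(A_i)\simeq H(A)\times_{H(B)}H(B_i)$ by descent. Thus $H$ preserves $A\times_BA'$ for $A'$ representable, and by universality for every $A'$. \fin

\subsection{Costacks}

A \textit{costack} on an $\infty$-topos $\X$ is a colimit preserving functor $\X\to\Sp$. Costacks form a presentable $\infty$-category $\Cost(\X)$ \cite[5.5.3.8]{htt}, with colimits computed objectwise. A geometric morphism $f$ gives a functor $f_\sharp F=F\circ f^*$ with a right adjoint $f^\sharp$. For $j:\X_{/U}\to\X$, formula (\ref{adj}) shows that $j^\sharp F$ is the evident restriction $F|_U=F\circ j_!$, and that
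\begin{equation}\label{res}
\Map(F|_U,G|_U)\simeq\Map(F(U\times-),G).
\end{equation}

\begin{df}\label{dcost}
\begin{itemize}
\item The terminal costack is denoted by $T_\X$, and $\Pi(\X):=T_\X(1)$.
\item The constant costack with value $K\in\Sp$ is the image of $K$ under the right adjoint of $F\mapsto F(1)$.
\item A costack is locally constant if its restrictions to the members of a covering family of $1$ are constant. These costacks form a full subcategory $\Coloc(\X)$.
\item The costalk at a point $x$ is $\omega^x(F):=x^\sharp F=\Map(x^*,F)$.
\end{itemize}
\end{df}

Since $\Map(F,K\times T_\X)\simeq\Map(F(1),K)$, the constant costack with value $K$ is $K\times T_\X$. Restriction, being a right adjoint, preserves the terminal costack. The unique morphism $x^*\to T_\X$ defines a point of $\Pi(\X)$, again written $x$.

A costack inverts every $\infty$-connective morphism $u$. Indeed, the right adjoint of $F$ preserves truncated objects, so all truncations of $F(u)$ are equivalences. For a space $X$, hypercompletion therefore has no effect on costacks. A costack on $X$ is thus a functor $F:O(X)\to\Sp$ such that
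$$\colim_{V\in R}F(V)\simeq F\Big(\bigcup_{V\in R}V\Big)\qquad\text{for every sieve }R.$$
Equivalently, $F(\emptyset)=\emptyset$, and $F$ sends binary unions to pushouts and directed unions to colimits. Its costalk is $\omega^x(F)=\lim_{U\ni x}F(U)$. The functor $\Sing_X:U\mapsto\Sing U$ is a costack on every space \cite[A.3.2]{ha}. We get a natural map $\Sing X\to\Pi(X)$.

\subsection{Endomorphisms of a fibre functor}

\begin{lem}\label{yoneda}
Let $B\in\Sp$, and let $\C\subset\Sp_{/B}$ be a full subcategory containing all the projections $K\times B\to B$. For $b\in B$ let $\phi_b$ be the functor taking the fibre at $b$. Then $b\mapsto\phi_b|_\C$ is a fully faithful functor $B\to\Fun(\C,\Sp)$. In particular $\Omega_bB\simeq\End(\phi_b|_\C)$.
\end{lem}

\pf For $\C=\Sp_{/B}\simeq\Fun(B,\Sp)$ this is the Yoneda lemma applied twice. It is therefore enough to show that restriction
$$\Map(H,\phi)\longrightarrow\Map(H|_\C,\phi|_\C)$$
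is an equivalence for $\phi=\phi_b$ and every $H:\Sp_{/B}\to\Sp$. Let $L:\Sp_{/B}\to\Sp$ be the forgetful functor. Its right adjoint $R(K)=K\times B$ takes values in $\C$, so it is also right adjoint to $L|_\C$. If $\phi=G\circ L$ for some $G:\Sp\to\Sp$, then (\ref{adj}) identifies both sides compatibly with $\Map(H\circ R,G)$. This applies to $L$ itself and to constant functors. The class of $\phi$ for which the assertion holds is closed under limits, and $\phi_b=L\times_B\{b\}$. \fin

\section{Classification of locally constant costacks}

This section has three parts. We first embed locally constant costacks into fibrations over $\Pi(\X)$. We then identify $\Pi(X)$ with $\Sing X$ for spaces of complete type, which is the heart of the paper. Finally we realize $\Pi(\X)$ as the shape of a locally contractible $\infty$-topos.

\subsection{Locally constant costacks and fibrations}

To cover tight costacks as well, we allow a more general object than $T_\X$. Call a costack $T$ \textit{rigid} if $\Map(T|_U,T|_U)$ is contractible for every $U\in\X$. Let $\mathcal L(T)$ be the full subcategory of costacks $F$ with $F|_{U_i}\simeq K_i\times T|_{U_i}$ for some covering family $(U_i)$ and some $K_i\in\Sp$. The terminal costack is rigid, and $\mathcal L(T_\X)=\Coloc(\X)$.

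\begin{prop}\label{fib}
Let $T$ be rigid and $B=T(1)$. Then $\Map(F,T)$ is contractible for $F\in\mathcal L(T)$, and $F\mapsto F(1)$ is a fully faithful functor $\mathcal L(T)\to\Sp_{/B}$ whose image contains all $K\times B$. If $\omega^x(T)$ is contractible, this functor identifies $\omega^x$ with the fibre at the resulting point of $B$.
\end{prop}

\pf Let $F\in\mathcal L(T)$, with $(U_i)$ as above, and put $U=\coprod U_i$. Call an object \textit{small} if it maps to some $U_i$. Small objects generate $\X$ under colimits. By (\ref{res}), the functor $V\mapsto\Map(F|_V,T|_V)$ sends colimits to limits. By rigidity it is contractible on small objects. It is therefore contractible at $V=1$.

The unique morphism $F\to T$ restricts on $U_i$ to the projection $K_i\times T|_{U_i}\to T|_{U_i}$. Its naturality square for $V'\to V$ is thus cartesian whenever $V$ is a coproduct of small objects. Descent in $\Sp$, applied to the values of $F\to T$ on the \v Cech nerve of $U$, gives $F(U)\simeq F(1)\times_BT(U)$. Hence
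$$F(V)\simeq F(1)\times_BT(V)$$
for small $V$, and then for all $V$, since both sides preserve colimits. For any costack $G$ such that $\Map(G,T)$ is contractible we deduce
$$\Map(G,F)\simeq\Map(G(1),F(1))\times_{\Map(G(1),B)}\Map(G,T)\simeq\Map_{/B}(G(1),F(1)).$$
It remains to take $G\in\mathcal L(T)$, and $G=x^*$. \fin

\begin{prop}\label{compare}
If $\X$ is locally contractible, then $T_\X\simeq\pi_!$, and there is an equivalence $\Coloc(\X)\simeq\Loc(\X)$ which carries $\omega^x$ to $\omega_x$ for every point $x$.
\end{prop}

\pf Let $F$ be a costack with right adjoint $F^R$. As $\pi^*$ is left Kan extended from the point of $\Sp$,
$$\Map(F,\pi_!)\simeq\Map(\pi^*,F^R)\simeq\Map(1,F^R(*))\simeq *.$$
So $T_\X=\pi_!$. Put $B=\pi_!1$. The objects $U_b=\psi^*\{b\}$, for $b\in B$, cover $1$, and the counit factors $\pi_!U_b\to B$ through $\{b\}$. For $Y\in\Sp_{/B}$ the costack $Y\times_B\pi_!(-)$ is therefore constant on each $U_b$. So the embedding $\Coloc(\X)\to\Sp_{/B}$ of Proposition~\ref{fib} is an equivalence, and we compose it with $\psi^*$. The stalk of $\psi^*Y$ is the fibre of $Y$ at the point defined by $x^*\to x^*\pi^*\pi_!\simeq\pi_!$. This is the point $x$, as there is only one morphism $x^*\to\pi_!$. \fin

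\begin{lem}\label{basis}
Let $G$ be a costack on a space $X$ which is contractible on the members of a basis. Then $\St(X)$ is locally contractible and $G\simeq T_X$.
\end{lem}

\pf The right adjoint of $G$ sends $K$ to the stack $U\mapsto\Map(G(U),K)$. The map to it from the constant presheaf $K$ is a stalkwise equivalence. So $G$ is left adjoint to $\pi^*$, and Proposition~\ref{compare} applies. \fin

This is the argument of \cite{hpt} for $G=\Sing_X$ on a locally weakly contractible space.

\subsection{The terminal costack and the singular complex}

\begin{thm}\label{terminal}
Let $q:M\to X$ be a continuous open surjection from a metric space, and $C\subset X$ a closed subset such that $q^{-1}(C)$ is complete. For every costack $F$ on $X$ with $F(X\setminus C)=\emptyset$, the space $\Map(F,\Sing_X)$ is contractible. In particular, $\Sing_X$ is the terminal costack on every space of complete type.
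\end{thm}

\pf The last assertion is the case $C=X$. We proceed in four steps.

\medskip
\textit{Step 1: a labelled complex.} Represent $F$ by a functor from $O(X)$ to simplicial sets. The $n$-simplices of its Bousfield--Kan homotopy colimit are the pairs
$$(U_0\subset\dots\subset U_n,\ a\in F(U_0)_n).$$
Give such a simplex the \textit{label} $U_n$. The label of a face is contained in that of the simplex. Every label meets $C$, because $F(X\setminus C)$ is empty.

Let $E$ be the fat realization of this simplicial set, in which simplices are glued along faces only. It is a $CW$ complex, hence paracompact and Hausdorff. For $p\in E$ let $\lambda(p)$ be the label of the open cell containing $p$. For a sieve $R$, the set $E(R)=\{p:\lambda(p)\in R\}$ is a subcomplex, and is a model of $\colim_RF$. Put $E(U)=\{p:\lambda(p)\subset U\}$. The diagram $U\mapsto E(U)$ is a model of $F$, and the costack condition says that
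\begin{equation}\label{we}
E(R)\subset E\big(\textstyle\bigcup_{V\in R}V\big)\quad\text{is a weak equivalence.}
\end{equation}

This diagram is projectively cofibrant, each cell being attached freely at its label. The diagram $U\mapsto U$ is fibrant. By \cite[4.2.4.4]{htt}, $\Map(F,\Sing_X)$ is thus represented by the simplicial set $\mathcal M$ whose $k$-simplices are the continuous maps
$$a:\Delta^k\times E\to X\quad\text{with}\quad a(v,p)\in\lambda(p)\ \text{ for all }v,p.$$

\textit{Step 2: two deformations.} Call a homotopy $(h_u)_{0\le u\le1}$ on a subcomplex of $E$ \textit{decreasing} if $h_0$ is the identity and $\lambda(h_up)\subset\lambda(p)$ for all $u$ and $p$.

\begin{lem}\label{refine}
Let $\mathcal B$ be a basis of an open subset $W\subset X$. There is a decreasing homotopy $h$ on $E(W)$ such that for every $p\in E(W)$ some $V\in\mathcal B$ satisfies $\lambda(h_1p)\subset V\subset\lambda(p)$.
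\end{lem}

\pf For $U\subset W$ let $R(U)$ be the sieve generated by the members of $\mathcal B$ contained in $U$. It covers $U$ and increases with $U$. We need $h_1p\in E(R(\lambda(p)))$, and we construct $h$ by induction on skeleta. On the boundary of a cell with label $U$, the homotopy already constructed stays in $E(U)$ and ends in $E(R(U))$. By (\ref{we}) it extends over the cell with the same two properties. \fin

\begin{lem}\label{squeeze}
There is a decreasing homotopy $\kappa$ on $E$ such that $\kappa_1^{-1}(A)$ is a neighbourhood of $A$ for every subcomplex $A$.
\end{lem}

\pf In barycentric coordinates, let $\kappa_1$ replace $z_i$ by $\max(0,z_i-\frac12\max_jz_j)$ and then normalize the sum. Let $\kappa_u$ be the linear homotopy from the identity. These maps commute with face inclusions, so they define a decreasing homotopy. Consider the set of points for which the face spanned by $\{i:z_i\ge\frac12\max_jz_j\}$ lies in $A$. It is open, since this set of indices can only shrink under a small perturbation within a closed simplex. It contains $A$, and $\kappa_1$ maps it into $A$. \fin

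\textit{Step 3: the iteration.} Let $I_n$ be the set of sequences $t=(D_0,\dots,D_n)$ of non-empty open subsets of $M$ such that $D_0=M$ and, for $k\ge1$, $\overline{D_k}\subset D_{k-1}$ and $\mathrm{diam}\,D_k\le2^{-k}$. These sequences form a tree, the \textit{children} of $t$ being its extensions in $I_{n+1}$. Put $V_t=q(D_n)$. Then:
\begin{itemize}
\item[(a)] The sets $V_s$, for $s$ a child of $t$, form a basis of $V_t$.
\item[(b)] If $(t_n)$ is an infinite branch and each $V_{t_n}$ meets $C$, then the $V_{t_n}$ form a basis of neighbourhoods of a point of $X$.
\end{itemize}
Assertion (a) holds because $q$ is continuous and open. In (b), the sets $\overline{D_n}\cap q^{-1}(C)$ have a common point $m$ by completeness. The $D_n$ form a basis of neighbourhoods of $m$, so their images form one of $q(m)$.

\begin{lem}\label{iterate}
There are a continuous family of maps $g_r:E\to E$, $r\in[0,\infty)$, with $g_0=\mathrm{id}$, and for each $n$ a locally finite open cover $(W_t)_{t\in I_n}$ of $E$, such that:
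\begin{itemize}
\item[(i)] $\lambda(g_rp)\subset\lambda(g_np)$ whenever $n$ is an integer and $r\ge n$;
\item[(ii)] if $s$ is a child of $t\in I_n$, then $W_s\subset W_t$, and $\lambda(g_{n+1}p)\subset V_s\subset\lambda(g_np)$ for all $p\in W_s$.
\end{itemize}
\end{lem}

\pf For the root take $W_t=E$. Suppose the construction done up to level $n$. Then $g_n(W_t)\subset E(V_t)$ for $t\in I_n$, by (ii) if $n>0$, and because $V_t=X$ if $n=0$. Choose continuous functions $\varphi_t:E\to[0,1]$, with closed support in $W_t$, such that at each point at least one of them equals $1$. Let $h^t$ be the homotopy on $E(V_t)$ given by Lemma~\ref{refine} for the basis (a).

Order $I_n$ totally. For $p\in E$ let $t_1<\dots<t_k$ be the indices with $p\in W_t$, and set
$$H_u(p)=h^{t_k}_{u\varphi_{t_k}(p)}\circ\dots\circ h^{t_1}_{u\varphi_{t_1}(p)}(g_np).$$
This is defined, because labels decrease and so all intermediate points lie in every $E(V_{t_j})$. Factors with $\varphi_t(p)=0$ can be omitted. A point $p_0$ has a neighbourhood which lies in $W_t$ for the finitely many $t$ with $p_0\in\mathrm{supp}\,\varphi_t$, and which misses all other supports. On it we may use one fixed list of factors, so $H$ is continuous.

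Define $g_r$ for $n\le r\le n+1$ by running first $H_u$ and then $\kappa_uH_1$. Thus $g_{n+1}=\kappa_1H_1$, and (i) holds. For a child $s$ of $t$ put
$$W'_s=W_t\ \cap\ \mathrm{int}\big(g_{n+1}^{-1}E(V_s)\big)\ \cap\ \{p:V_s\subset\lambda(g_np)\}.$$
The last set is open, since the open sets not containing $V_s$ form a sieve. The $W'_s$ cover $E$. Indeed, given $p$, choose $t$ with $\varphi_t(p)=1$. The factor $h_1^t$ provides a child $s$ of $t$ with $\lambda(H_1p)\subset V_s\subset\lambda(g_np)$, and then $p\in W'_s$ by Lemma~\ref{squeeze}. By paracompactness there is a locally finite open cover with $W_s\subset W'_s$, some members being possibly empty. It satisfies (ii). \fin

\textit{Step 4: the limit.} Fix $p\in E$. The indices $t$ with $p\in W_t$ form a subtree all of whose levels are finite and non-empty. By K\"onig's lemma it has an infinite branch $(t_n)$, and (ii) gives
$$V_{t_{n+1}}\subset\lambda(g_np)\subset V_{t_n}.$$
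All labels meet $C$, so by (b) the $V_{t_n}$ form a basis of neighbourhoods of a point. Choose such a point and call it $f(p)$. It lies in $\lambda(g_np)$ for every $n$, and in particular in $\lambda(p)$. For $p'\in W_{t_n}$ and $r\ge n$ we then have
\begin{equation}\label{conv}
f(p')\in\lambda(g_np')\subset V_{t_n},\qquad\lambda(g_rp')\subset V_{t_n}.
\end{equation}
As $W_{t_n}$ is a neighbourhood of $p$, the first relation shows that $f$ is continuous at $p$. Hence $f$ is a vertex of $\mathcal M$.

For a $k$-simplex $a$ of $\mathcal M$ define $\tilde a:\Delta^k\times E\times[0,\infty]\to X$ by
$$\tilde a(v,p,r)=a(v,g_rp)\quad(r<\infty),\qquad\tilde a(v,p,\infty)=f(p).$$
Since $a(v,g_rp')\in\lambda(g_rp')$, the relations (\ref{conv}) show that $\tilde a$ is continuous at $r=\infty$. Moreover $\tilde a(v,p,r)\in\lambda(p)$, and $a\mapsto\tilde a$ commutes with the simplicial operators. Identifying $[0,\infty]$ with the $1$-simplex, we obtain a simplicial homotopy from the identity of $\mathcal M$ to the constant map $f$. This proves Theorem~\ref{terminal}. \fin

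\begin{cor}\label{prod}
Let $X=\prod_iX_i$ be any product of spaces, each of which is of complete type or locally weakly contractible. Then $\Sing_X$ is the terminal costack.
\end{cor}

\pf Each $\Sing_{X_i}$ is terminal by Theorem~\ref{terminal} or Lemma~\ref{basis}. Next, a costack on any space is the left Kan extension of its restriction to any basis. Indeed, an open set is the colimit in $\St(X)$ of the basic open sets it contains, as one checks on stalks.

Assume $X\ne\emptyset$. Let $\mathcal B$ be the basis of non-empty basic open boxes, and $\mathcal B_i$ that of all non-empty open subsets of $X_i$. The projection $pr_i:\mathcal B\to\mathcal B_i$ is left adjoint to $pr_i^{-1}$, and $\Sing_X=\prod_i\Sing_{X_i}\circ\, pr_i$ on $\mathcal B$. By (\ref{adj}), for every costack $F$,
$$\Map(F,\Sing_X)\simeq\prod_i\Map(F\circ pr_i^{-1},\Sing_{X_i})\simeq *.$$
\fin

Let now $X$ be any metrizable space. A costack $F$ has \textit{compact support} if $F(X\setminus C)=\emptyset$ for some compact $C$. The \textit{tight} costacks are the closure of these under colimits.

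\begin{cor}\label{tight}
On a metrizable space, $\Sing_X$ is the terminal tight costack. It is rigid and its costalks are contractible.
\end{cor}

\pf Theorem~\ref{terminal} with $q=\mathrm{id}$ shows that $\Map(F,\Sing_X)$ is contractible for $F$ with compact support, hence for $F$ tight. This applies to $F=x^*$. For $U$ open, $\Sing(U\cap-)$ is the filtered colimit of the costacks $\Sing(C\cap-)$ with $C\subset U$ compact, so it is tight. By taking colimits, $\Sing_X(U\times-)$ is tight for every $U\in\St(X)$. Rigidity follows from (\ref{res}). \fin

On tight costacks, the right adjoint of $F\mapsto F(X)$ is therefore $K\mapsto K\times\Sing_X$. Using these constant objects in Definition~\ref{dcost} gives an $\infty$-category $\Coloc^t(X)$, which is $\mathcal L(\Sing_X)$. It equals $\Coloc(X)$ when $X$ is completely metrizable.

\subsection{The locally contractible coreflection}

\begin{thm}\label{core}
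For every $\infty$-topos $\X$ there are a locally contractible $\infty$-topos $\widehat\X$ and a geometric morphism $\varepsilon:\widehat\X\to\X$ such that
$$\Map(\Z,\widehat\X)\longrightarrow\Map(\Z,\X)$$
is an equivalence of spaces of geometric morphisms for every locally contractible $\Z$. Moreover $\pi_!\varepsilon^*\simeq T_\X$, so that the shape of $\widehat\X$ is $\Pi(\X)$.
\end{thm}

\pf Choose a small $\C$ with finite limits and an accessible left exact localization $a:P(\C)\to\X$. It is generated by a set $\Sigma$ of morphisms, which we may take closed under diagonals. Put $T=T_\X\circ a\circ y$ and let $p:\E\to\C$ be the associated left fibration. The objects of $\E$ are the pairs $(c,b)$ with $b\in T(c)$.

Let $\Z$ be any $\infty$-topos. The left Kan extension of $H:\E\to\Z$ along $p$ is given by $p_!H(c)=\colim_{b\in T(c)}H(c,b)$. It defines an equivalence
\begin{equation}\label{slice}
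\Fun(\E,\Z)\simeq\Fun(\C,\Z)_{/\pi^*T}.
\end{equation}
Indeed, the right adjoint takes fibres, and the unit and counit are equivalences by descent over each $T(c)$. For the Yoneda embedding of $\E$ one has $p_!y\simeq p^*y$, where $p^*:P(\C)\to P(\E)$ is restriction. So $y(c,b)$ is the fibre at $b$ of a natural map $p^*y(c)\to\pi^*T(c)$, and the colimit preserving extension $\bar H:P(\E)\to\Z$ of $H$ satisfies $\bar Hp^*y\simeq p_!H$. Note also that if $\bar H$ preserves $1$, then by descent it preserves the fibres of every map to a constant object.

Let $L:P(\E)\to\widehat\X$ be the left exact localization generated by $p^*\Sigma$, as in Theorem~\ref{abfj}. Then $Lp^*\simeq\varepsilon^*a$ for a geometric morphism $\varepsilon$.

\medskip
\textit{Local contractibility.} Let $\ell:P(\E)\to\Sp$ be the colimit functor, which is $\bar H$ for $H=*$. We have $\ell p^*\simeq T_\X a$. We claim that $\ell$ inverts every base change of $p^*u$, for $u:A\to B$ in $\Sigma$. By universality of colimits it suffices to treat base change along a map $y(c,b)\to p^*B$. Such a map is a point of $B(c)$, so it factors through $p^*y(c)$. Put $A'=A\times_By(c)$. The base change in question is then the map on fibres at $b$ induced by $p^*A'\to p^*y(c)$.

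An object over $\pi^*T(c)$ is the colimit over $T(c)$ of its fibres. So its image under $\ell$ lies over $T(c)$, with fibres the images of its fibres. Now $\ell$ inverts $p^*A'\to p^*y(c)$, because $a$ inverts $A'\to y(c)$. The claim follows.

Constant presheaves on $\E$ therefore belong to $\widehat\X$. Hence $\widehat\X$ is locally contractible with $\pi_!L\simeq\ell$, and $\pi_!\varepsilon^*a\simeq\ell p^*\simeq T_\X a$.

\medskip
\textit{The universal property.} We show first that $\bar H$ is left exact if and only if $g=p_!H$ is. One direction holds because $p^*y$ is left exact. Suppose $g$ left exact. Then $\bar H(1)\simeq g(1)\simeq1$. Given a cospan of objects $(c_i,b_i)$ of $\E$, put $c=\lim c_i$ and $K=\lim T(c_i)$, and let $b\in K$ be the point defined by the cospan. Then $\lim y(c_i,b_i)$ is the fibre at $b$ of $p^*y(c)\to\pi^*K$. Its image under $\bar H$ is the fibre at $b$ of $\lim g(c_i)\to\lim\pi^*T(c_i)$, which is $\lim H(c_i,b_i)$. So $\bar H$ is left exact by Lemma~\ref{lex}.

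Further, $\bar H$ inverts $p^*\Sigma$ exactly when the extension $\bar Hp^*$ of $g$ inverts $\Sigma$. By (\ref{slice}), the space of lifts to $\widehat\X$ of a geometric morphism $f:\Z\to\X$ is thus $\Map(f^*ay,\pi^*T)$. If $\Z$ is locally contractible, this is $\Map_{\Cost(\X)}(\pi_!f^*,T_\X)$, which is contractible. \fin

It follows that $\varepsilon$ is an equivalence when $\X$ is locally contractible. Taking $\Z=\Sp$, we see that every point $x$ of $\X$ lifts uniquely to a point $\hat x$ of $\widehat\X$.

\section{The reconstruction theorem}

\begin{thm}\label{main}
\begin{enumerate}
\item For every pointed $\infty$-topos $(\X,x)$ there are equivalences of monoids
$$\End\big(\omega^x|_{\Coloc(\X)}\big)\simeq\Omega_x\Pi(\X)\simeq\End\big(\omega_{\hat x}|_{\Loc(\widehat\X)}\big).$$
In particular these monoids are grouplike.
\item Let $X$ be a space of complete type, or a locally weakly contractible space, or any product of such spaces. Then $\Sing X\to\Pi(X)$ is an equivalence. For every $x\in X$ there is thus an equivalence of monoids, natural in $(X,x)$,
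$$\Omega_xX\simeq\End\big(\omega^x|_{\Coloc(X)}\big).$$
\item For every pointed metrizable space, $\Omega_xX\simeq\End\big(\omega^x|_{\Coloc^t(X)}\big)$.
\end{enumerate}
\end{thm}

\pf The first equivalence of (1) follows from Proposition~\ref{fib} for $T=T_\X$ and Lemma~\ref{yoneda}. For the second, apply the first to $\widehat\X$ and use Proposition~\ref{compare} and Theorem~\ref{core}. The base points agree because $x^*\to T_\X$ is unique.

Assertion (2) follows from (1) and Corollary~\ref{prod}. For naturality, note that the inverse of the embedding of Proposition~\ref{fib} is given by $Y\mapsto Y\times_{\Pi(X)}T_X$, which is right adjoint to $F\mapsto(F(X)\to\Pi(X))$. The latter functor commutes with direct images. So $f^\sharp$ corresponds to base change along $\Pi(f)$, for every continuous map $f$.

Assertion (3) follows from Corollary~\ref{tight}, Proposition~\ref{fib} for $T=\Sing_X$, and Lemma~\ref{yoneda}. \fin

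\begin{cor}
For $X$ as in Theorem~\ref{main}(2), $\Loc(\widehat X)\simeq\Fun(\Sing X,\Sp)$, and
$$\pi_m(X,x)\simeq\pi_{m-1}(\End(\omega^x),\mathrm{id})\qquad(m\ge1).$$
If $X$ is path connected, it is weakly equivalent to $B\End(\omega^x)$.
\end{cor}

For a $CW$ complex, Lemma~\ref{basis} and Proposition~\ref{compare} turn Theorem~\ref{main}(2) into the theorem of \cite{to}. For products, the formulation with stacks on $X$ itself also extends, for instance to the infinite torus.

\begin{prop}
If $X=\prod_{i\in I}X_i$ is any product of locally weakly contractible spaces, then $\Omega_xX\simeq\End(\omega_x|_{\Loc(X)})$.
\end{prop}

\pf For $J\subset I$ finite let $p_J:X\to X_J$ be the projection, and $x_J=p_J(x)$. By the second part of Theorem~\ref{hpt}, the direct image by $p_J$ of a locally constant stack inverts inclusions of weakly contractible open sets. By the first part it is locally constant. So $p_J^*\dashv p_{J*}$ restricts to locally constant stacks. By the definition of the product topology, $\omega_x\simeq\colim_J\omega_xp_J^*p_{J*}$. Hence (\ref{adj}) shows that restriction along the $p_J^*$ gives $\End(\omega_x)\simeq\lim_J\End(\omega_{x_J})\simeq\lim_J\Omega_{x_J}X_J\simeq\Omega_xX$. \fin

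The next result shows that in general stacks on $X$ do not suffice, and that Theorem~\ref{main}(2) does not hold for all spaces.

\begin{prop}\label{ex}
\begin{enumerate}
\item There is a path connected, locally path connected compact metric space $X$ with $\pi_1(X)\ne1$ and $\Loc(X)\simeq\Sp$.
\item There is a first countable compact Hausdorff space with $\Omega_xX\simeq*$ and $\End(\omega^x)\simeq\End(\omega_x)\simeq\mathbb Z$.
\item There is a separable metrizable space with $\Omega_xX\simeq*$ and $\End(\omega^x)\simeq\mathbb Z$.
\end{enumerate}
\end{prop}

\pf (1) Let $A$ and $B$ be two cones on the Hawaiian earring. Glue them at the singular points of their bases to obtain $(X,x)$. Griffiths proved that $\pi_1(X,x)\neq1$ \cite{gr}. For $L\in\Loc(X)$, the map from $L$ to the fibre product of the direct images of $L|_A$ and $L|_B$ over that of $L_x$ is a stalkwise equivalence. So
$$\Gamma(X,L)\simeq\Gamma(A,L|_A)\times_{L_x}\Gamma(B,L|_B).$$
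The cones are contractible, so $\Loc(A)\simeq\Sp\simeq\Loc(B)$ by Theorem~\ref{hpt}. It follows that $\Gamma(X,L)\to L_z$ is an equivalence for every $z\in X$. Hence $\pi^*:\Sp\to\Loc(X)$ and $\Gamma$ are inverse equivalences.

\medskip
(2) Give $[0,1]^2$ the lexicographic order topology and identify its two end points to obtain $X$. Let $x=(\frac12,\frac12)$. A connected set containing $x$ and not contained in $\{\frac12\}\times[0,1]$ contains uncountably many disjoint non-empty open sets, so it is not the image of a path. The path component of $x$ is thus an ordinary interval, and $\Omega_xX\simeq*$.

Let $J$ be an open arc of $X$. We claim that the functor sending an open $U\subset J$ to its set of connected components is a costack. It preserves directed unions, since closed intervals are compact. For $U$ and $V$ open, the homotopy pushout to be computed is a graph. Its vertices are the components of $U$ and those of $V$, and there is one edge for each component of $U$ and component of $V$ that meet. Its components are those of $U\cup V$. It has no cycle: the interval in a cycle which extends least far to the right would share a final segment with both its neighbours, and these are disjoint. This proves the claim.

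By Lemma~\ref{basis} this costack is $T_J=T_X|_J$. So $T_X$ is contractible on every open arc, and $\St(X)$ is locally contractible by the same lemma. Covering $X$ by two arcs which meet in two arcs gives $\Pi(X)\simeq S^1$. We conclude by Theorem~\ref{main}(1) and Proposition~\ref{compare}.

\medskip
(3) Let $Y=S^1\times\ell^2$ and let $i:X\subset Y$ be a Bernstein set: both $X$ and its complement meet every Cantor subset of $Y$. Then $X$ is dense, and all its paths are constant.

Let $U\subset U'$ be open subsets of $Y$ with the same trace on $X$. The Polish space $N=U'\setminus U$ contains no Cantor set, so it is countable. Given $g:(D^k,S^{k-1})\to(U',U)$, the vectors $v\in\ell^2$ for which the translate $g+v$ meets $N$ lie in a countable union of compact sets. By Baire's theorem there are arbitrarily small $v$ outside it. Translation by such a $v$ deforms $g$, as a map of pairs, into $U$. So $U\subset U'$ is a weak equivalence.

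For $V$ open in $X$ let $V^+$ be the largest open subset of $Y$ with trace $V$. This operation preserves $\emptyset$ and finite intersections, and by the above it preserves unions up to weak equivalence. Hence $G(V)=\Sing V^+$ is a costack on $X$, and $i_\sharp G\simeq\Sing_Y$ is terminal by Theorem~\ref{terminal}. The functor $i_\sharp$ is fully faithful, because $U\mapsto U\cap X$ has the fully faithful right adjoint $V\mapsto V^+$ and is therefore a localization. So $G=T_X$ and $\Pi(X)\simeq S^1$. \fin

\textit{Remarks:}
\begin{itemize}
\item No base point is needed. For $X$ as in Theorem~\ref{main}(2), Lemma~\ref{yoneda} identifies $\Sing X$ with the full subcategory of $\Fun(\Coloc(X),\Sp)$ spanned by the costalk functors.
\item The same lemma shows that one may replace $\Coloc(X)$ by its full subcategory of constant costacks without changing $\End(\omega^x)$.
\end{itemize}

\section{Conclusions}

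An $\infty$-topos has two homotopy types: its shape, defined by constant stacks, and $\Pi(\X)$, defined by constant costacks. They agree in the locally contractible case. For a complete metric space the second is the singular homotopy type, although its definition uses only the lattice of open sets. Local contractibility is thus what makes stacks and costacks agree in To\"en's theorem. The reconstruction of the loop space does not require it.

We do not know a topological characterization of all the spaces on which $\Sing_X$ is terminal. It would also be interesting to compute $\Pi(\X)$ for the \'etale topos of a scheme.

\end{document}
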